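# The exact complexity of nonconvex proximal splitting, and an optimal method whose iterates converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider minimizing $f(x)+g(x)+h(Ax)$, where $f$ is smooth and $g,h$ are nonconvex, nonsmooth and accessed through exact proximal mappings. We determine the oracle complexity of finding approximate stationary points, up to absolute constants. It is $\Theta(\varepsilon^{-3})$ for Lipschitz $h$, $\Theta(\varepsilon^{-(4-p)})$ for $p$-Hölder $h$, and $\Theta(\varepsilon^{-4})$ for arbitrary closed $h$. The lower bounds hold for all randomized algorithms, although the oracle solves nonconvex proximal problems globally at every step size. A single-loop method attains these bounds. For semialgebraic data with $f+g$ level-bounded, its whole sequence of iterates converges, with no convexity, continuity, surjectivity or constraint qualification.

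## 1. Introduction

### 1.1 The problem

We study

$$\min_{x\in\mathbb R^n}\ F(x)=f(x)+g(x)+h(Ax).\tag{1}$$

The gradient $\nabla f$ is $L$-Lipschitz. The functions $g,h$ are proper, lower semicontinuous and bounded below. After rescaling $x$, we assume $\|A\|\le1$. We are given a point $x_0$ with

$$F(x_0)-\inf(f+g)-\inf h\le\Delta<\infty .$$

This is the problem of Liu, Pong and Takeda [1]: a sum $\sum_iP_i(A_ix)$ is obtained by stacking the $A_i$ and taking $h$ block separable. It includes simultaneous rank and sparsity constraints and nonconvex fused regularization.

We write $\hat\partial,\partial,\partial^\infty$ for the Fréchet, limiting and horizon subdifferentials [2], and

$$\operatorname{Prox}_{\gamma h}(z)=\operatorname*{Argmin}_y\Big\{h(y)+\tfrac1{2\gamma}\|y-z\|^2\Big\}.$$

Following [3, 4], we call $x$ **$(\varepsilon,\delta)$-stationary** if there is $y$ with

$$\|Ax-y\|\le\delta,\qquad \operatorname{dist}\big(0,\ \nabla f(x)+\partial g(x)+A^\top\partial h(y)\big)\le\varepsilon.\tag{2}$$

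The regularity of $h$ is described by a modulus $\omega$. One option is $\omega\equiv\infty$, which imposes nothing. Otherwise $\omega:[0,\infty)\to[0,\infty)$ is concave and nondecreasing with $\omega(0)=0$, and $|h(y)-h(y')|\le\omega(\|y-y'\|)$ for all $y,y'$. Let $\mathcal P(L,\Delta,\omega)$ be the class of these problems, in all dimensions.

An algorithm knows $A$, $x_0$ and the parameters. In one **query** it obtains $f$ and $\nabla f$ at a point, or it chooses $g$ or $h$, a point and any $\gamma>0$. In the second case it receives the whole proximal set, and the function values on that set and at the point.

### 1.2 Previous results

**Upper bounds.** The method of [1] has stationary accumulation points under a constraint qualification, but no complexity bound is given there. Böhm and Wright [5] obtained $O(\varepsilon^{-3})$, with $\delta=\varepsilon$, for weakly convex Lipschitz $h$. For general Lipschitz $h$, the bound $O(\varepsilon^{-2}\delta^{-1})$ is due to Yao, Lin and Yang [3] and to Zhang, Marumo, Pong and Takeda [4]. Both papers allow a nonlinear inner map. The paper [4] also proves $\tilde O(\varepsilon^{-4})$ for continuous real-valued $h$ and bounded $\operatorname{dom}g$. It obtains no bound for (2) when $h$ is extended-valued.

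**Lower bounds.** The best lower bound I know for these classes is the smooth bound $\Omega(L\Delta\varepsilon^{-2})$ of Carmon, Duchi, Hinder and Sidford [6]. The recent tight bounds for nonsmooth problems [7, 8] concern local oracles and other notions of stationarity. Lower bounds with proximal oracles are known for convex finite sums [9] and smooth finite-sum minimax problems [10].

The obstacle is that a nonconvex proximal oracle is global. A single query at the origin, with $\gamma=1/\eta$, returns a global minimizer of $\frac\eta2\|\cdot\|^2+h$.

**Convergence of the iterates.** The standard results for nonconvex splitting require one of the two terms to be smooth [11, 12]. Atenas and Solodov [13] prove subsequential convergence for locally Lipschitz, Clarke regular terms. Tao showed that variable smoothing can fail to converge [14]. Tao also proved convergence for definable data when $h$ is convex with a uniform subgradient bound and $g$ is the indicator of a compact convex set [15]. Xu, Li and Pong [16] give a Kurdyka–Łojasiewicz (KL) analysis of a quadratic penalty method under a constraint qualification. I know of no splitting method proved to converge for general semialgebraic $g$ and $h$.

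### 1.3 Results

Put

$$w=\min\{\omega(\delta),\Delta\},\qquad K=\frac{w\Delta}{\varepsilon^2\delta^2}.$$

Throughout, we assume that the tolerances satisfy $\varepsilon^2\le L\Delta$ and $\varepsilon\delta\le w$.

**Theorem 1 (lower bound).** Let $C_0=2\cdot10^6$ and $\Lambda=\sqrt{1+\log_2K}$. Suppose that

$$K\ge C_0,\qquad \omega(\Lambda\Delta/\varepsilon)\ge C_0\Lambda^2\Delta.\tag{3}$$

For every randomized algorithm making at most $10^{-6}K$ queries, there is a problem in $\mathcal P(L,\Delta,\omega)$ on which its output is $(\varepsilon,\delta)$-stationary with probability at most $1/10$.

In this problem $g=0$, $f$ is a known convex quadratic, $Ax=(x,0)\in\mathbb R^{n+1}$, and $n$ is polynomial in $K$. The function $h$ is bounded, Lipschitz and semialgebraic. The bound remains true if queries also reveal the germ of $h$ at the query point, and if (2) uses the Clarke subdifferential.

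**Theorem 2 (upper bound).** On every problem in $\mathcal P(L,\Delta,\omega)$, the deterministic algorithm of Section 2 finds an $(\varepsilon,\delta)$-stationary point within $802\max\{L\Delta/\varepsilon^2,\,36K\}$ iterations. Each iteration uses $O(1)$ queries. The algorithm does not use $\omega$ or $\Delta$.

By [6], randomized algorithms need $\Omega(L\Delta/\varepsilon^2)$ queries to find $\|\nabla f(x)\|\le\varepsilon$ with probability $1/2$. This is the case $g=h=0$. Hence, under (3), **the oracle complexity of (1), deterministic or randomized, is**

$$\boxed{\ \Theta\!\left(\Big(L+\frac{\min\{\omega(\delta),\Delta\}}{\delta^2}\Big)\frac{\Delta}{\varepsilon^2}\right).\ }$$

The second condition in (3) is void for $\omega\equiv\infty$. For $\omega(s)=\ell s$ it reads $\ell\ge C_0\Lambda\varepsilon$. All the conditions hold in each row below once $\delta=\varepsilon$ is small.

| Class of $h$ | Previous upper bound | Previous lower bound | This paper |
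|---|---|---|---|
| Lipschitz | $O(\varepsilon^{-3})$ [3, 4] | $\Omega(\varepsilon^{-2})$ | $\Theta(\varepsilon^{-3})$ |
| $p$-Hölder, $0<p<1$ | $\tilde O(\varepsilon^{-4})$, bounded domain [4] | $\Omega(\varepsilon^{-2})$ | $\Theta(\varepsilon^{-(4-p)})$ |
| Closed, extended-valued | none in [1, 4] | $\Omega(\varepsilon^{-2})$ | $\Theta(\varepsilon^{-4})$ |

The hard problem can also be written as $\min(g+h)$ on $\mathbb R^{n+1}$, where $g$ is the quadratic plus the indicator of a hyperplane. Condition (2) is unchanged. So the lower bound covers every variant of Douglas–Rachford splitting and ADMM. One known linear equation turns a problem solvable in one query into a worst-case instance.

**Theorem 3 (convergence).** Let $f,g,h$ be semialgebraic and let $f+g$ be level-bounded. Run the same algorithm without stopping, with any $\varepsilon,\delta>0$. Its iterates $z_k=(x_k,y_k)$ satisfy

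$$\sum_k\|z_{k+1}-z_k\|<\infty,\qquad z_k\to(x^*,Ax^*),\qquad F(x^*)<\infty,$$

and

$$\liminf_{k\to\infty}\ \operatorname{dist}\big(0,\nabla f(x_k)+\hat\partial g(x_k)+A^\top\hat\partial h(y_k)\big)=0.\tag{4}$$

Suppose in addition, as in [1], that $g,h$ are continuous on their domains and that

$$a\in\partial^\infty g(x^*),\quad b\in\partial^\infty h(Ax^*),\quad a+A^\top b=0\quad\Longrightarrow\quad a=0,\ b=0.\tag{5}$$

Then $0\in\nabla f(x^*)+\partial g(x^*)+A^\top\partial h(Ax^*)$.

The last assertion needs some condition like (5), because an exact stationary point need not exist. An example is minimizing the first coordinate over the intersection of the unit discs centred at $(0,\pm1)$.

Theorem 2 is an elementary penalty argument. The main contributions are Theorems 1 and 3.

## 2. The algorithm and the upper bound

For $z=(x,y)$ put

$$r(z)=Ax-y,\qquad H_\beta(z)=f(x)+g(x)+h(y)+\tfrac\beta2\|r(z)\|^2 .$$

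Minimizing $H_\beta$ over $y$ gives the Moreau approximation used in [1]. The reset to a feasible point in step 4 comes from [17, 1].

**Algorithm.** Set $z_0=(x_0,Ax_0)$, $\beta_0=L$, $\kappa=(\varepsilon/\delta)\sqrt{2/L}$ and $\bar E=F(x_0)+\varepsilon\delta$. For $k=0,1,\dots$, write $\beta=\beta_k$ and do the following.

1. Choose $\hat z_k=(\hat x_k,\hat y_k)$ with
$$\hat x_k\in\operatorname{Prox}_{g/(4\beta)}\Big(x_k-\tfrac1{4\beta}\nabla f(x_k)-\tfrac14A^\top r(z_k)\Big),\qquad \hat y_k\in\operatorname{Prox}_{h/(4\beta)}\Big(y_k+\tfrac14r(z_k)\Big).$$
2. Put $d_k=\|\hat z_k-z_k\|$, $\rho_k=10\beta d_k$ and $q_k=\frac\beta2\|r(\hat z_k)\|^2$.
3. If $\rho_k\le\min\{\varepsilon,\kappa\sqrt{q_k}\}$, set $\beta_{k+1}=2\beta$ (a *doubling*). Otherwise set $\beta_{k+1}=\beta$.
4. If $H_{\beta_{k+1}}(\hat z_k)\le\bar E$, set $z_{k+1}=\hat z_k$. Otherwise set $z_{k+1}=z_0$ (a *reset*).

Call iteration $k$ *successful* if $\rho_k\le\varepsilon$ and $\|r(\hat z_k)\|\le\delta$.

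Step 1 is a proximal gradient step on $H_\beta$ with step size $1/(4\beta)$. The smooth part $S=f+\frac\beta2\|r\|^2$ has a gradient with Lipschitz constant at most $L+2\beta\le3\beta$. The descent lemma gives

$$H_\beta(\hat z_k)\le H_\beta(z_k)-\tfrac\beta2d_k^2.\tag{6}$$

The optimality condition of the step gives

$$v_k:=4\beta(z_k-\hat z_k)+\nabla S(\hat z_k)-\nabla S(z_k)\in\hat\partial H_\beta(\hat z_k),\qquad\|v_k\|\le7\beta d_k.\tag{7}$$

Add $A^\top$ times the $y$-block of $v_k$ to its $x$-block. The penalty gradients at $\hat z_k$ cancel, and $7\sqrt2<10$, so

$$\operatorname{dist}\big(0,\nabla f(\hat x_k)+\hat\partial g(\hat x_k)+A^\top\hat\partial h(\hat y_k)\big)\le\rho_k.\tag{8}$$

Thus $\hat x_k$ is $(\varepsilon,\delta)$-stationary at every successful iteration.

We always have $H_{\beta_k}(z_k)\le\bar E$, so by (6) resets occur only at doublings. Also $H_\beta\ge F(x_0)-\Delta+\frac\beta2\|r\|^2$ and $\varepsilon\delta\le\Delta$. Therefore

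$$\bar E-2\Delta\le H_{\beta_k}(\hat z_k)\le H_{\beta_k}(z_k)\le\bar E,\qquad q_k\le2\Delta,\qquad d_k\le2\sqrt{\Delta/\beta_k}.\tag{9}$$

**Proof of Theorem 2.** Consider an unsuccessful iteration with $\rho_k\le\varepsilon$. Then $\|r(\hat z_k)\|>\delta$, so $\kappa\sqrt{q_k}>\varepsilon$ and the iteration is a doubling. We claim that $\beta=\beta_k\le18w/\delta^2$.

By (9), $\beta\le4\Delta/\delta^2$. It remains to exclude $\beta>18\omega(\delta)/\delta^2$ for finite $\omega$. In that case $\beta>18\varepsilon/\delta$, so $d_k<\delta/180$. Put $\zeta=y_k+r(z_k)/4$ and $s=\|\hat y_k-\zeta\|$. Then

$$\delta<\|r(\hat z_k)\|\le4\|\zeta-y_k\|+\sqrt2\,d_k\le4s+6d_k,$$

so $s>\delta/5$. Compare $\hat y_k$ with $\zeta$ in the proximal problem and use concavity of $\omega$:

$$2\beta s^2\le\omega(s)\le\omega(5s)\le5s\,\omega(\delta)/\delta .$$

Hence $\beta\le12.5\,\omega(\delta)/\delta^2$, a contradiction. The claim follows.

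Up to the first success we therefore have $\beta_k\le\bar\beta:=\max\{L,36w/\delta^2\}$. Among these iterations, all but the last one with a given value of $\beta$ have $\rho_k>\varepsilon$. By (6), each of those lowers $H_\beta$ by more than $\varepsilon^2/(200\beta)$. By (9), the value $\beta$ is used at most $400\beta\Delta/\varepsilon^2+1\le401\beta\Delta/\varepsilon^2$ times. Summing over $\beta=2^jL\le\bar\beta$ proves the theorem. ∎

## 3. The lower bound

We follow the general scheme of [9, 6]: a chain of coordinates is hidden by a random rotation. Two new ingredients are needed.

- **A decoy coordinate.** The coordinate $t$ that $A$ sets to zero has no effect near the range of $A$. Farther away, increasing $|t|$ is a cheaper way to lower $h$ than moving along undiscovered directions. Long proximal steps therefore reveal no more than short ones.
- **A chain with a small Lipschitz constant.** The chain of length $T$ in [6] has Lipschitz constant of order $\sqrt T$, which is too large here. Ours has Lipschitz constant $O(\sqrt{\log T})$.

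### 3.1 Construction

Fix an even integer $T\ge8$ and a number $D>0$ with $D^2\le T/4$. Put

$$G=\sqrt{1+\log_2T}\in[2,\sqrt T],\qquad\eta=10^{-5}/T,\qquad R=6G/\eta+D,\qquad M=2GR.$$

Define

$$\psi(s)=2G\big(\sqrt{G^2+s}-G\big)\quad(s\ge0),\qquad\varphi(s)=\frac12+\frac{s}{4+2|s|}\quad(s\in\mathbb R).$$

The function $\varphi$ takes values in $(0,1)$, and $\varphi'(s)=(2+|s|)^{-2}$. The function $\psi$ is increasing and concave with $\psi(0)=0$, and

$$\psi'(s)=\frac G{\sqrt{G^2+s}}\le\min\Big\{1,\frac G{\sqrt s}\Big\},\qquad\psi(s^2)\le2Gs,\qquad\psi(s^2)\ge s\ \text{ if }s\ge G.\tag{10}$$

For $\xi\in\mathbb R^T$ define the overshoots $\xi_k^+=(\xi_k-1)_+$ and $\xi_k^-=(-\xi_k-1)_+$. Let $\xi^+_{>i}$ be $\xi^+$ with its first $i$ entries set to zero. Put

$$N_i(\xi)=\varphi(\xi_{i+1})+\|\xi^+_{>i}\|^2\quad(0\le i<T),\qquad N_T=0,$$

$$b(t)=4(|t|-D)_+^2,\qquad B(t)=18D\min\{D,(|t|-2D)_+\},$$

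$$P(\xi,t)=\min_{0\le i\le T}\big\{i+\psi\big(N_i(\xi)+b(t)\big)\big\}.$$

The quantity $P$ measures progress along the chain.

Let $U\in\mathbb R^{n\times T}$ have orthonormal columns $u_1,\dots,u_T$. Let $U_j$ be $U$ with the columns after the $j$th set to zero. For $V\in\{U_1,\dots,U_T=U\}$ and $\xi=V^\top x$, define

$$W_V(x,t)=\min\Big\{M-\psi(b(t)),\ \ \psi(\|\xi^-\|^2)+(\|x\|-R)_+-P(\xi,t)\Big\},$$

$$h_V(x,t)=\max\{-T,\,W_V(x,t)\}-B(t).$$

These functions are semialgebraic. The terms containing $R$ and $M$ serve only to handle very distant queries. Put $R_0=3D+M+T$, $R_1=R+M+T$ and $R_2=R_0+R_1$.

**Lemma 4.** Each $h_V$ has the following properties.

(a) It is even in $t$ and nonincreasing in $|t|$. The same holds for $h_V+B$.

(b) We have $-T\le h_V+B\le M$ and $h_V(0,0)\le0$. The minimum of $h_V$ is $-T-18D^2$, and it is attained whenever $|t|\ge R_0$.

(c) The function $h_V+B$ is $5G$-Lipschitz in $x$ and $7G$-Lipschitz in $(x,t)$.

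(d) On $\{\|x\|\ge R_1\}$, $h_V$ does not depend on $V$.

*Proof.* Part (a) and the bounds in (b) follow from the definitions. If $|t|\ge R_0$, then $B(t)=18D^2$, and $\psi(b(t))\ge M+T$ by (10). This proves (b).

By (10), the $\xi$-gradient of each term in $P$ has norm at most $2G+\frac14$, and that of $\psi(\|\xi^-\|^2)$ has norm at most $2G$. So the Lipschitz constant in $x$ is at most $4G+\frac54\le5G$. Since $|b'|=4\sqrt b$, the constant in $t$ is at most $4G$. This proves (c).

Finally, $P\le T+\psi(b(t))$. Hence $W_V=M-\psi(b(t))$ when $\|x\|\ge R_1$, which proves (d). ∎

### 3.2 A global proximal query reveals only one column

**Lemma 5.** Let $1\le j\le T$, $\gamma>0$ and $Z=(z,\tau)\in\mathbb R^n\times\mathbb R$. Suppose that

$$\|z\|>R_2\qquad\text{or}\qquad|\langle u_k,z\rangle|\le\tfrac12\ \text{ for all }k\ge j.\tag{11}$$

Then $\operatorname{Prox}_{\gamma h_U}(Z)=\operatorname{Prox}_{\gamma h_{U_j}}(Z)$. Moreover, $h_U=h_{U_j}$ on this set and near $Z$.

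*Proof.* It suffices to find a neighbourhood $Q$ of $Z$ that contains both proximal sets and on which the two functions agree. Let $h$ denote either function.

Suppose first that $\|z\|>R_2$. By Lemma 4(b), $h$ has a global minimizer within distance $R_0$ of $Z$. Every proximal point is therefore within distance $R_0$ of $Z$. By Lemma 4(d), we can take $Q=\{\|x\|\ge R_1\}$.

Now suppose that the second condition in (11) holds. Take

$$Q=\{(x,t):|\langle u_k,x\rangle|\le1\text{ for all }k\ge j\}.$$

On $Q$, we have $\xi^\pm_k=0$ for $k\ge j$, for both $V=U$ and $V=U_j$. So $\xi^-$ and $N_0,\dots,N_{j-1}$ are the same for both. The terms of $P$ with $i\ge j$ can be dropped, because each is at least

$$j+\psi(b)\ge j-1+\psi(\varphi(\xi_j)+b),$$

and the right side is the term with $i=j-1$. Hence $h_U=h_{U_j}$ on $Q$.

Suppose that $(x,t)\in\operatorname{Prox}_{\gamma h}(Z)$ lies outside $Q$. By symmetry, assume $\tau\ge0$. Then $(x,|t|)$ is also a proximal point, so assume $t\ge0$.

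Obtain $x'$ from $x$ by clipping the coordinates $\langle u_k,x\rangle$, $k\ge j$, to $[-1,1]$. Put

$$\sigma_k=(|\langle u_k,x\rangle|-1)_+,\qquad s=\sum_{k\ge j}(\sigma_k^2+\sigma_k)>0.$$

Since $|\langle u_k,z\rangle|\le\frac12$ for $k\ge j$,

$$\|x'-z\|^2\le\|x-z\|^2-s.\tag{12}$$

Clipping does not increase $\|x\|$ or $\|\xi^-\|$. It lowers each $N_i$ by at most $s$, because $\varphi$ is 1-Lipschitz.

*Case 1: $t\ge2D$.* Let $t'=\sqrt{t^2+s/2}$. Then

$$b(t')-b(t)=4(t'-t)(t'+t-2D)\ge2(t'^2-t^2)=s.$$

In passing from $(x,t)$ to $(x',t')$, none of $N_i+b$, $b$ and $B$ decreases. Hence $h(x',t')\le h(x,t)$. Since $\tau\ge0$, we also have $(t'-\tau)^2\le(t-\tau)^2+s/2$. By (12), $(x',t')$ is strictly closer to $Z$. This contradicts optimality.

*Case 2: $t<2D$.* We have $h(x,3D)\le h(x,t)-18D^2$ and $(3D-\tau)^2\le(t-\tau)^2+9D^2$. Optimality of $(x,t)$ forces $18D^2\le9D^2/(2\gamma)$, that is, $\gamma\le\frac14$.

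Now compare $(x,t)$ with $(x',t)$. Since $\psi$ is 1-Lipschitz, $h$ rises by at most $s$. By (12), the quadratic term falls by at least $s/(2\gamma)\ge2s$. This again contradicts optimality. ∎

### 3.3 No stationary point lies near the first half of the chain

**Lemma 6.** Suppose that $\|x\|>R_2$, or that $|\langle u_k,x\rangle|\le1$ for all $k>T/2$. Let $\|(x',t)-(x,0)\|\le D$, and let $(\zeta,\zeta_0)$ be a Clarke subgradient of $h_U$ at $(x',t)$. Then $\|\eta x+\zeta\|>1/50$.

*Proof.* If $\|x'\|\ge R$, then $\eta\|x\|\ge6G$ and $\|\zeta\|\le5G$, and we are done. This covers the case $\|x\|>R_2$.

Otherwise put $\xi=U^\top x'$. We have $b(t)=0$, $B=0$ near $t$, and $\|\xi^+_{>T/2}\|\le D$. Thus

$$0\le P(\xi,t)\le T/2+1+D^2<T,\qquad 0\le\psi(\|\xi^-\|^2)\le2G\|x'\|<M.$$

So near $(x',t)$ we have $h_U=\psi(\|\xi^-\|^2)-P$, a maximum of finitely many $C^1$ functions. Its Clarke subdifferential is the convex hull of the active gradients.

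Let $I\subseteq\{0,\dots,T-1\}$ be the set of indices attaining the minimum in $P$. Then $\zeta=-Uv$, where

$$v=2\psi'(\|\xi^-\|^2)\,\xi^-+\sum_{i\in I}\mu_i\,\psi'(N_i)\big(\varphi'(\xi_{i+1})e_{i+1}+2\xi^+_{>i}\big)\tag{13}$$

and $\mu$ is a probability vector on $I$. Every vector in (13) has nonnegative entries.

*Step 1: $\|v\|\ge1/30$.* If $\|\xi^-\|\ge1$, the first term of (13) already has norm at least 1. So assume $\|\xi^-\|<1$. Then $\xi_k>-2$ for all $k$. Partition $I$ into

$$I_0=\{i\in I:\|\xi^+_{>i}\|\le1\},\qquad I_\nu=\{i\in I:2^{\nu-1}<\|\xi^+_{>i}\|\le2^\nu\}\quad(\nu\ge1).$$

For $i\in I$ we have $\psi(N_i)<T\le\psi(T^2)$, so $\|\xi^+_{>i}\|<T$. Hence $I_\nu$ is empty unless $\nu<G^2$. Let $v^{(\nu)}$ be the part of the sum in (13) indexed by $I_\nu$.

For $i\in I_0$ we have $|\xi_{i+1}|\le2$ and $0<N_i<2$. Therefore $\varphi'(\xi_{i+1})\ge1/16$, $\psi'(N_i)\ge\sqrt{2/3}$ and $P-2<i<P$. In particular $|I_0|\le2$, and so

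$$\mu(I_0)^2\le768\,\|v^{(0)}\|^2.$$

For $\nu\ge1$ and $i\in I_\nu$ we have $N_i\le2\cdot4^\nu$. Also $\xi^+_{>i}\ge\xi^+_{>\max I_\nu}$ entrywise. Hence $\|v^{(\nu)}\|\ge\mu(I_\nu)\,2^\nu\psi'(2\cdot4^\nu)$, that is,

$$\mu(I_\nu)^2\le\big(4^{-\nu}+2/G^2\big)\|v^{(\nu)}\|^2.$$

Nonnegativity gives $\sum_\nu\|v^{(\nu)}\|^2\le\|v\|^2$. By Cauchy–Schwarz,

$$1=\Big(\sum_\nu\mu(I_\nu)\Big)^2\le\Big(768+\tfrac13+2\Big)\|v\|^2\le900\|v\|^2 .$$

*Step 2: $\langle v,\xi\rangle\le5T$.* We have $\langle\xi^-,\xi\rangle\le0$, $s\varphi'(s)\le1$ and $\xi_k^+\xi_k=(\xi_k^+)^2+\xi_k^+$. For $i\in I$, concavity and (10) give

$$\psi'(N_i)\|\xi^+_{>i}\|^2\le\psi(N_i)<T,\qquad\psi'(N_i)\|\xi^+_{>i}\|_1\le G\sqrt T\le T.$$

So $\langle v,\xi\rangle\le1+4T\le5T$.

Combining the two steps,

$$\|\eta x'-Uv\|^2\ge\|v\|^2-2\eta\langle v,\xi\rangle\ge\tfrac1{900}-10^{-4}>10^{-3}.$$

Since $\eta\|x-x'\|\le\eta D\le10^{-5}$, the lemma follows. ∎

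### 3.4 Proof of Theorem 1

**Random rotation.** Take $n=T+\lceil40T^2R_2^2\rceil$ and draw $U$ uniformly at random. Consider (1) with

$$f=\tfrac\eta2\|\cdot\|^2,\qquad g=0,\qquad h=h_U,\qquad Ax=(x,0),\qquad x_0=0.$$

Only queries to $h$ carry information. Consider an algorithm making $T/2$ such queries, padding with extra queries if necessary.

Run a simulation in which the $j$th query $(z_j,\tau_j,\gamma_j)$ is answered using $h_{U_j}$. Let $z_{T/2+1}$ be the output. In the simulation, $z_j$ depends only on the random seed and on $u_1,\dots,u_{j-1}$. Given these, each $u_k$ with $k\ge j$ is uniform on the unit sphere of a subspace of dimension $n-j+1$. Chebyshev's inequality gives

$$\Pr\big(\|z_j\|\le R_2,\ |\langle u_k,z_j\rangle|>\tfrac12\big)\le\frac{4R_2^2}{n-T}.$$

There are at most $T^2$ pairs $(j,k)$. So with probability at least $9/10$, every $z_j$ satisfies (11) with index $j$.

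On this event, Lemma 5 and induction show that the real run equals the simulation. Lemma 6 then shows that the output is not $(1/50,D)$-stationary. Averaging over $U$ gives one fixed $U$ for which the algorithm fails with probability at least $9/10$.

**Scaling.** Put

$$D=\frac{w}{2000\,\varepsilon\delta},\qquad\lambda=\frac\delta D,\qquad\alpha=50\varepsilon\lambda=\frac{10^5\Delta}K .$$

Then $\alpha D^2=w/40$. Let $T$ be the largest even integer not exceeding $\Delta/(2\alpha)$. By (3), $T\ge10$ and $\Delta/4\le\alpha T\le\Delta/2$. It follows that

$$D^2\le T/10,\qquad G\le\Lambda,\qquad T/2\ge10^{-6}K.$$

Replace $f$ and $h_U$ by $\alpha f(\cdot/\lambda)$ and $\alpha h_U(\cdot/\lambda)$. Queries correspond one to one, and $(1/50,D)$-stationarity becomes $(\varepsilon,\delta)$-stationarity. It remains to check that the scaled problem lies in $\mathcal P(L,\Delta,\omega)$.

The initial gap is at most $\alpha(T+18D^2)\le\Delta/2+0.45w\le\Delta$. The smoothness constant of the quadratic is

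$$\frac{\alpha\eta}{\lambda^2}=\frac{\varepsilon^2}{40\,\alpha T}\le\frac{\varepsilon^2}\Delta\le L.$$

Between two points at distance $s$, the scaled term $B$ changes by at most $0.45\,w\min\{1,s/\delta\}$. This is at most $\omega(s)/2$, since $\omega$ is concave and nondecreasing.

By Lemma 4, the scaled function $h_U+B$ is $350G\varepsilon$-Lipschitz, and its range has length at most $\alpha(M+T)\le10^6G^2\Delta$. With $s_*=\Lambda\Delta/\varepsilon$, it therefore changes by at most

$$10^6\Lambda^2\Delta\min\{1,s/s_*\}\le\tfrac12\omega(s_*)\min\{1,s/s_*\}\le\tfrac12\omega(s),$$

where the first inequality is (3). So the scaled $h_U$ has modulus $\omega$. ∎

## 4. Convergence of the whole sequence

The usual KL argument [11] concerns one fixed function. Here $\beta_k$ may tend to infinity, each doubling raises the objective, and the multipliers $\beta_kr(z_k)$ may be unbounded. We prove two estimates that are uniform in $\beta$. The second adapts Kurdyka's curve argument [18].

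We may take $\omega\equiv\infty$ and enlarge $\Delta$ without changing the algorithm. So (6)–(9) hold for any $\varepsilon,\delta>0$. In this section, $c$ and $C$ denote positive constants that may depend on the problem and the run.

We use the following standard facts about semialgebraic sets [19].

- Sets defined from semialgebraic sets by first-order formulas are semialgebraic.
- A semialgebraic family of nonempty sets has a semialgebraic selection.
- A semialgebraic function $u$ on $(0,s_0)$ is given near $0$ by a convergent Puiseux series. So it is $C^1$ for small $s$. If $u$ is bounded, then $|u'(s)|\le Cs^{a-1}$ near $0$ for some $a>0$. If $u>0$, then $|u'(s)/u(s)|\le C/s$ near $0$.

Consider the semialgebraic set

$$\mathcal S=\{(z,\beta,v):\ \beta\ge L,\ \ H_\beta(z)\le\bar E,\ \ v\in\hat\partial H_\beta(z)\}.$$

On $\mathcal S$ write $E=H_\beta(z)$ and $q=\frac\beta2\|r(z)\|^2$. As in (9), $E$ and $q$ are bounded on $\mathcal S$. So is $z$, because $f+g$ is level-bounded and $\|r(z)\|^2\le2q/L$. Every triple $(\hat z_k,\beta_k,v_k)$ lies in $\mathcal S$.

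Along any semialgebraic curve $s\mapsto(z,\beta,v)(s)\in\mathcal S$, for small $s>0$,

$$E'=\langle v,z'\rangle+q\,\beta'/\beta.\tag{14}$$

Indeed, $E$, $z$ and $\beta$ are differentiable at $s$, and the definition of a Fréchet subgradient gives

$$E(s+\sigma)\ge E(s)+\sigma\big(\langle v,z'\rangle+q\beta'/\beta\big)+o(|\sigma|).$$

Using both signs of $\sigma$ proves (14).

**Lemma 7 (the penalty term decays).** There are $C,a>0$ such that $q\le C\beta^{-a}$ at every point of $\mathcal S$ with $\|v\|\le\varepsilon$.

*Proof.* Let $\bar q(\beta)$ be the supremum of $q$ over such points with the given $\beta$, and let it be $0$ if there are none. This function is bounded and semialgebraic. If it vanishes for large $\beta$, we are done.

Otherwise it is positive for large $\beta$. Select a semialgebraic curve in $\mathcal S$ with $\beta(s)=1/s$, $\|v\|\le\varepsilon$ and $q(s)\ge\bar q(1/s)/2$. Since $E$ and $z$ are bounded, (14) gives

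$$q(s)\le s\big(|E'(s)|+\varepsilon\|z'(s)\|\big)\le Cs^a$$

for small $s$ and some $a>0$. Enlarging $C$ covers the remaining values of $\beta$. ∎

**Lemma 8 (a KL inequality uniform in the penalty).** For every $E^*\in\mathbb R$ there are $C,s_0>0$ and $\vartheta\in[\frac12,1)$ such that

$$|E-E^*|^\vartheta\le C\big(\|v\|+\sqrt q\big)$$

at every point of $\mathcal S$ with $|E-E^*|<s_0$.

*Proof.* The set of values of $|E-E^*|$ on $\mathcal S$ either misses or contains an interval $(0,s_0)$. In the first case there is nothing to prove.

In the second case, let $m(s)$ be the infimum of $\|v\|+\sqrt q$ subject to $|E-E^*|=s$. Select a semialgebraic curve in $\mathcal S$ with $|E-E^*|=s$ and $\|v\|+\sqrt q\le m(s)+s$. For small $s$ we have $|E'|=1$. So (14) gives, for some $a\in(0,\frac12]$,

$$1\le C\|v\|s^{a-1}+Cq/s.$$

Hence $\|v\|\ge cs^{1-a}$ or $\sqrt q\ge cs^{1/2}$. With $\vartheta=1-a$, both cases give $m(s)+s\ge cs^\vartheta$. Thus $m(s)\ge cs^\vartheta/2$ for small $s$. ∎

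**Proof of Theorem 3.**

*Step 1: there are finitely many resets.* Put $\pi_k=q_k$ if iteration $k$ is a doubling, and $\pi_k=0$ otherwise. Then

$$H_{\beta_{k+1}}(\hat z_k)=H_{\beta_k}(\hat z_k)+\pi_k.$$

At a doubling, $\|v_k\|\le\rho_k\le\varepsilon$. By Lemma 7, the $j$th doubling has $\pi_k\le C2^{-aj}$. Hence

$$\sum_k\pi_k^{\,\sigma}<\infty\qquad\text{for every }\sigma>0.\tag{15}$$

From one reset to the next, the objective must rise from $F(x_0)$ to more than $F(x_0)+\varepsilon\delta$. It rises only through the $\pi_k$. So there are finitely many resets. From now on take $k$ large enough that $z_{k+1}=\hat z_k$.

*Step 2: the objective values.* The numbers $E_k=H_{\beta_k}(z_k)$ are bounded and satisfy

$$E_{k+1}\le E_k-\tfrac12\beta_kd_k^2+\pi_k.\tag{16}$$

By (15), they converge to some $E^*$. Take $\vartheta$ from Lemma 8 and put

$$e_k=E_k-E^*,\qquad\chi_k=\operatorname{sgn}(e_k)\,|e_k|^{1-\vartheta}.$$

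By (16), $\chi_{k+1}-\chi_k\le2\pi_k^{1-\vartheta}$. So the increases of the bounded sequence $(\chi_k)$ are summable, and therefore

$$\sum_k|\chi_{k+1}-\chi_k|<\infty.\tag{17}$$

*Step 3: finite length.* If iteration $k$ is not a doubling, then $\rho_k>\min\{\varepsilon,\kappa\sqrt{q_k}\}\ge c\sqrt{q_k}$, because $q_k\le2\Delta$. Together with (7), this gives

$$\|v_k\|+\sqrt{q_k}\le C\beta_kd_k.\tag{18}$$

Call $k$ *regular* if neither iteration $k-1$ nor iteration $k$ is a doubling. For large regular $k$, Lemma 8 and (18) give

$$\max\{|e_k|,|e_{k+1}|\}^\vartheta\le C\beta_k(d_{k-1}+d_k).$$

If $d_k>0$, then $e_k>e_{k+1}$, and (16) yields

$$\chi_k-\chi_{k+1}=(1-\vartheta)\int_{e_{k+1}}^{e_k}|s|^{-\vartheta}\,ds\ \ge\ \frac{(1-\vartheta)(e_k-e_{k+1})}{\max\{|e_k|,|e_{k+1}|\}^\vartheta}\ \ge\ \frac{c\,d_k^2}{d_{k-1}+d_k}.$$

The factor $\beta_k$ has cancelled. By the arithmetic–geometric mean inequality, every large regular $k$ satisfies

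$$d_k\le\tfrac14(d_{k-1}+d_k)+C|\chi_k-\chi_{k+1}|.\tag{19}$$

Each value of $\beta$ is used by at most two irregular indices. By (9), the sum of $d_k$ over irregular $k$ is at most $\sum_{j\ge0}4\sqrt{\Delta/(2^jL)}<\infty$. Sum (19) over the regular indices up to any bound, add the irregular ones, and absorb the terms $\frac14(d_{k-1}+d_k)$ on the left. With (17), this gives $\sum_kd_k<\infty$. So $z_k$ converges to some $(x^*,y^*)$.

*Step 4: the limit.* If there are infinitely many doublings, then along them $q_k\to0$ by (15), and $\rho_k\le\kappa\sqrt{q_k}\to0$. Otherwise $\beta_k$ is eventually constant, so $\rho_k\to0$, and $q_k\to0$ by (18).

In both cases $\rho_k\to0$ and $r(z_{k+1})\to0$ along a subsequence. Thus $y^*=Ax^*$, and (8) gives (4). Lower semicontinuity gives $F(x^*)\le\bar E$.

Finally, assume continuity on the domains and (5). Then $g(x_k)\to g(x^*)$ and $h(y_k)\to h(Ax^*)$. By (4), along a subsequence there are $a_k\in\hat\partial g(x_k)$ and $b_k\in\hat\partial h(y_k)$ with

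$$\nabla f(x_k)+a_k+A^\top b_k\to0.$$

If $(a_k,b_k)$ were unbounded, dividing by its norm and passing to a limit would contradict (5). So it has a cluster point $(a,b)\in\partial g(x^*)\times\partial h(Ax^*)$, and $\nabla f(x^*)+a+A^\top b=0$. ∎

## 5. Scope

Theorem 1 is a worst-case statement in high dimension. It does not exclude faster methods for a particular $h$, or for $h$ with a fixed weak convexity constant. It does apply to the larger class with a nonlinear inner map studied in [4], so the Lipschitz rate proved there is optimal under (3). Theorems 2 and 3 are proved here for linear maps only, and Theorem 3 gives no rate for $\|x_k-x^*\|$. I do not know whether the logarithmic factor $\Lambda$ in (3) can be removed.
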